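\documentclass[prl,a4paper,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,xcolor}
\newcommand{\sect}[1]{\medskip\noindent\textsf{\color{blue} #1. ---}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}

\title{Selection of the slowest travelling wave in two coupled FKPP equations with a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the nonlinear front selection problem for two coupled Fisher-Kolmogorov-Petrovsky-Piskunov (FKPP) equations which describe two-band fermions under number-conserving dissipation. For arbitrary positive diffusion coefficients and rates, we prove that a front with nonnegative densities exists exactly when its velocity is at least an explicit value $c_*$. The front is unique and monotone. The velocity $c_*$ is analytic in the parameters, so the recently predicted jumps of the minimal velocity do not occur. Our main result is that every nonzero steep initial condition, of any amplitude, converges to the slowest front, located at $c_*t-(3/2\lambda)\ln t+x_0$, where $\lambda$ is the decay rate of its tail. This front is also stable in higher dimensions. The system has no comparison principle, and we replace it by a relative entropy which allows for unequal diffusion coefficients.
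\end{abstract}

\maketitle

The theory of a single FKPP equation \cite{Fisher,KPP} rests on three facts. Fronts exist above a minimal velocity. Each of them is unique. Steep initial data converge to the slowest front, which lags logarithmically behind uniform motion \cite{Bramson,HNRR,NRR}. The proofs of the last fact use the comparison principle, which coupled equations usually lack.

One such pair of equations governs particles and holes in a two-band model with number-conserving dissipation \cite{Nosov,Lyub}. Baburin and Burmistrov \cite{BB} linearized it near the homogeneous states. They identified the minimal velocity with the smallest positive zero of a discriminant, and found that this zero jumps as the parameters vary. They did not prove that fronts exist, and in one of their simulations the front was much faster than the predicted minimum.

General results do not settle the problem. Girardin \cite{Gir1} obtained the minimal velocity and the spreading speed of non-cooperative KPP systems under a saturation hypothesis which fails here. Even under that hypothesis he left convergence to the slowest front open \cite{Gir2}. Avery's selection theorem \cite{Avery} assumes a spectrally stable front, initial data close to it, and a strictly stable state behind it. The conservation law violates the last assumption. Convergence from general data is known for some cooperative systems \cite{Stav}, and for competition systems whose limit is a scalar wave \cite{ShuXiao}. Guo and Shimojo \cite{GS} proved stability of fronts by weighted relative entropies, but their method requires equal diffusivities.

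In this Letter we prove all three facts for the system of Ref.~\cite{BB}, with no restriction on the parameters. The main new ingredient is an entropy inequality (Lemmas 1 and 2). Our treatment of the leading edge adapts the diffusive barriers of Refs.~\cite{HNRR,NRR}, and the reduction of that edge to one heat equation is close to Ref.~\cite{Avery}.

\sect{Formulation of the problem} In the notation of Ref.~\cite{BB}, put $u_1=\beta n_u$, $u_2=-\beta n_d$, $d_{1,2}=D_{u,d}>0$ and $r_{1,2}=1/\tau_{u,d}>0$. With $L_i=\partial_t-d_i\partial_x^2$ the equations read
\begin{equation}
L_iu_i=f,\qquad f=r_1u_1+r_2u_2-u_1u_2=r_1r_2-(u_1-r_2)(u_2-r_1).
\label{sys}
\end{equation}
The reaction term is common to both equations, so $u_1-u_2$ is a conserved density. We write $j=3-i$, $\Gamma=r_1+r_2$, $d=\max d_i$ and $y_+=\max(y,0)$. The letter $C$ denotes varying constants. By symmetry we assume $r_2\le r_1$.

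Bounded nonnegative data give a nonnegative solution. It lies below the solution of the linearized system $L_iu_i=r_1u_1+r_2u_2$, and is therefore global. Unless the data vanish, both components are positive for $t>0$. The linearized system is cooperative, but Eq.~\eqref{sys} is not, since $\partial f/\partial u_j=r_j-u_i$ changes sign.

A \emph{front} is a nonnegative solution $u_i=U_i(x-ct)$ with $U_i(-\infty)=\Gamma$ and $U_i(+\infty)=0$. Define $c_*>0$ by
\begin{equation}
c_*^2=\min_{0<\theta<1/d}\Phi(\theta),\qquad
\Phi(\theta)=\frac{r_1}{\theta(1-d_1\theta)}+\frac{r_2}{\theta(1-d_2\theta)} .
\label{cstar}
\end{equation}
This is the usual linear spreading velocity \cite{vS,Gir1} in explicit form. On this interval $\Phi''>0$, and $\Phi$ diverges at both ends, so the minimizer $\theta_*$ is unique. Set $\lambda=c_*\theta_*$ and $\xi_i=1/(1-d_i\theta_*)>1$. The equations $\Phi(\theta_*)=c_*^2$ and $\Phi'(\theta_*)=0$ give
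\begin{equation}
r_1\xi_1+r_2\xi_2=c_*\lambda=\xi_i(c_*\lambda-d_i\lambda^2),\qquad \sum_i r_i\xi_i(2-\xi_i)=0 .
\label{id}
\end{equation}

\textbf{Theorem 1.} \emph{A front exists if and only if $c\ge c_*$. It is unique up to translation, and $U_i'<0$. For $c=c_*$ one translate satisfies $U_i(z)=\xi_ie^{-\lambda z}(z+O(1))$ as $z\to+\infty$.}

In the next two theorems $U$ is this slowest front.

\textbf{Theorem 2.} \emph{Let the initial data be bounded, nonnegative and not almost everywhere zero, with $u_i(x,0)\le Ce^{-\lambda'x}$ for some $\lambda'>\lambda$. Then there is $x_0$ such that, for every $\varepsilon>0$ and $i=1,2$,}
\begin{equation}
\lim_{t\to\infty}\ \sup_{x\ge\varepsilon t}\Bigl|u_i(x,t)-U_i\Bigl(x-c_*t+\frac{3}{2\lambda}\ln t-x_0\Bigr)\Bigr|=0 .
\label{main}
\end{equation}

The data need not be monotone or close to a front, and $u_1-u_2$ need not integrate to zero. Steps and localized seeds are both included.

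\textbf{Theorem 3.} \emph{Consider Eq.~\eqref{sys} in $\mathbb R^n$, with the Laplacian in place of $\partial_x^2$, and let $z=x_1-c_*t$. Suppose the data are bounded and nonnegative, and $I=\int e^{\lambda x_1}|u(x,0)-U(x_1)|\,dx<\infty$. Then}
\[
\sum_i\int\frac{e^{\lambda z}}{1+z^2}\bigl(\sqrt{u_i}-\sqrt{U_i(z)}\bigr)^2dx\le CI(1+t)^{-1/10},
\]
\emph{where $C$ depends only on $d_i$, $r_i$ and the supremum of the data.}

\sect{Travelling wave solutions and their minimal velocity} We first prove Theorem 1. A front solves $d_iU_i''+cU_i'=-f$. It is positive by the maximum principle, $U_i'(\pm\infty)=0$, and $f>0$ for large $z$. Hence $d_iU_i'+cU_i=\int_z^\infty f>0$ for large $z$. If $c\le0$, this gives $U_i'>0$, which contradicts $U_i\to0$. So $c>0$, and $J=U_i+d_iU_i'/c$ is the same for both components. With $k_i=c/d_i$, fronts are the positive orbits of
\begin{equation}
U_i'=k_i(J-U_i),\qquad J'=-f/c
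\label{ode}
\end{equation}
which join $(\Gamma,\Gamma,\Gamma)$ to the origin.

\emph{Necessity of $c\ge c_*$.} For large $z$ we have $J>0>J'$. Let $m=\liminf_{z\to+\infty}(-J'/J)\ge0$. Since $U_1'\ge-k_1U_1$ for large $z$, the integral $cJ=\int_z^\infty f$ exceeds a positive multiple of $e^{-k_1z}$. Thus $m$ is finite. For fixed $R,\epsilon>0$ and large $z$,
\[
U_i(z)\ge\int_0^Rk_ie^{-k_iy}J(z-y)\,dy\ge J(z)\int_0^Rk_ie^{-(k_i-m+\epsilon)y}dy .
\]
Insert this in $-cJ'=(1-o(1))(r_1U_1+r_2U_2)$, and let $z\to\infty$, then $\epsilon\to0$ and $R\to\infty$. We get $cm\ge\sum_ir_i\int_0^\infty k_ie^{-(k_i-m)y}dy$. Therefore $0<m/c<1/d$ and $c^2\ge\Phi(m/c)\ge c_*^2$.

\emph{Uniqueness and monotonicity.} The characteristic polynomial of Eq.~\eqref{ode} at $(\Gamma,\Gamma,\Gamma)$ is
\[
c\nu(\nu+k_1)(\nu+k_2)-r_2k_1(\nu+k_2)-r_1k_2(\nu+k_1).
\]
It has a positive root and a root in the closed interval between $-k_1$ and $-k_2$. The product of the roots is positive, so the third root is negative. The unstable manifold is thus a curve, tangent to the positive vector $(k_1/(k_1+\nu),k_2/(k_2+\nu),1)$.

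Now $(e^{k_iz}U_i')'=-e^{k_iz}f/d_i$. Moreover, $f<0$ if both $U_i$ exceed $\Gamma$, and $f>0$ if both lie in $(0,\Gamma)$. So on one branch of the curve both $U_i$ always increase. On the other, $U_i'<0$ as long as both components are positive. Only this branch can be a front.

\emph{Existence.} Let $c\ge c_*$. Choose $\theta\in(0,1/d)$ with $\Phi(\theta)=c^2$, and now put $m=c\theta$. Then $\sum_ir_ik_i/(k_i-m)=cm$, and Eq.~\eqref{ode} gives
\begin{equation}
(e^{mz}Y)'=\frac{e^{mz}U_1U_2}{c},\qquad Y=J-\sum_i\frac{r_iU_i}{c(k_i-m)} .
\label{Y}
\end{equation}
On the decreasing branch $e^{mz}Y\to0$ as $z\to-\infty$. Hence $J\ge Y>0$ up to and including a first zero of either $U_i$. At such a zero we would have $U_i'=k_iJ>0$, which is impossible. So $0<J<U_i<\Gamma$ for all $z$. The orbit decreases to an equilibrium, which must be the origin.

\emph{The tail at $c=c_*$.} The exponents at the origin are $-c\theta$, where
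\begin{equation}
c^2\theta(1-d_1\theta)(1-d_2\theta)=r_1(1-d_2\theta)+r_2(1-d_1\theta).
\label{cubic}
\end{equation}
One root lies in the closed interval between $1/d_1$ and $1/d_2$. For $c=c_*$ the other two equal $\theta_*$, with the single eigenvector $\mathbf e=(\xi_1,\xi_2,1)$ and a generalized eigenvector $\mathbf e'$. As the nonlinearity is quadratic,
\[
e^{\lambda z}(U_1,U_2,J)=(\alpha z+\alpha')\mathbf e+\alpha\mathbf e'+o(1).
\]
By Eq.~\eqref{id}, $Y$ vanishes on $\mathbf e$. By Eq.~\eqref{Y}, $e^{\lambda z}Y$ is positive and increasing. So $\alpha\ne0$, and positivity gives $\alpha>0$. A translation makes $\alpha=1$. This proves Theorem 1.

The implicit function theorem shows that $c_*$ is analytic in $d_i$ and $r_i$. Minimizing the two terms of $\Phi$ separately gives $c_*^2\ge4d_1r_1+4d_2r_2$, with equality only for $d_1=d_2$.

We can also trace the jumps reported in Ref.~\cite{BB}, whose discriminant is that of the cubic \eqref{cubic}. For real $c\neq0$ and $d_1\ne d_2$, any double root other than $\theta_*$ lies between the poles $1/d_i$ of $\Phi$. There the amplitudes $u_i\propto1/(1-d_i\theta)$ have opposite signs, so the mode is unphysical. Such double roots need $c<c_*$, because for $c\ge c_*$ two roots lie in $(0,1/d)$. The minimal velocity is therefore the \emph{largest} zero of the discriminant, and the jumps only mark the appearance of unphysical zeros. For $d_{1,2}=e^{\mp a}$, $r_{1,2}=2^{\mp1/2}$ and $a=0,1,2$, Eq.~\eqref{cstar} gives $c_*\approx2.91,\ 4.39,\ 7.20$. The simulations of Ref.~\cite{BB} gave $2.91,\ 4.39,\ 7.18$, while the minimum predicted there for $a=2$ was $0.61$.

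\sect{Diffusion at the leading edge} From now on $c=c_*$. In the variables $z=x-ct$ and $v_i=e^{\lambda z}u_i/\xi_i$, Eq.~\eqref{sys} becomes
\begin{equation}
\partial_tv_i=(\cL v)_i-u_jv_i,\qquad (\cL v)_i=d_iv_i''+\mu_iv_i'+\gamma_i(v_j-v_i),
\label{v}
\end{equation}
where $\mu_i=c(2/\xi_i-1)$ and $\gamma_i=r_j\xi_j/\xi_i$. The weights $\pi_i=r_i\xi_i^2$ obey $\pi_1\gamma_1=\pi_2\gamma_2$ and, by Eq.~\eqref{id}, $\sum_i\pi_i\mu_i=0$. For the pairing $\langle v,\chi\rangle=\sum_i\pi_i\int v_i\chi_i\,dz$, the adjoint $\cL^*$ is obtained by reversing the signs of the $\mu_i$. The same two relations let us find constants $g_i,\tilde g_i$ with
\[
\mu_i+\gamma_i(g_j-g_i)=0,\qquad d_i+\mu_ig_i+\gamma_i(\tilde g_j-\tilde g_i)=D\equiv\frac{\pi_1d_1+\pi_2d_2+\pi_1\mu_1^2/\gamma_1}{\pi_1+\pi_2}>0 .
\]
To a scalar function $F$ we associate the vectors $[F]_i=F+g_iF'+\tilde g_iF''$ and $[F]^*_i=F-g_iF'+\tilde g_iF''$. Then every component of $\cL[F]$ and of $\cL^*[F]^*$ equals
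\begin{equation}
DF''+O(|F'''|+|F''''|).
\label{corr}
\end{equation}

\sect{Relative entropy} Let $u$ be a positive solution and $U$ any translate of the slowest front. We measure their distance by
\[
h_i=\bigl(\sqrt{u_i}-\sqrt{U_i}\bigr)^2\quad(i=1,2),\qquad h_3=\frac{(u_2-U_2)^2}{4r_1}.
\]
Put $p=\sqrt{u_1/U_1}$, $q=\sqrt{u_2/U_2}$ and
\begin{gather*}
M=(p^2-1)(q^2-1),\qquad N=(q^2-1)(1-p^2q^2),\\
A_1=\frac{2r_2}{U_1}\frac{(p-q)^2}{p}+(p-1)^2(q^2+1),\qquad
A_2=\frac{2r_1}{U_2}\frac{(p-q)^2}{q}+(q-1)^2(p^2+1).
\end{gather*}
The function $h_1$ is jointly convex in $(u_1,U_1)$. Hence $L_1h_1\le(1-1/p)f(u)+(1-p)f(U)$, and likewise for $h_2$. Expanding these expressions and differentiating $h_3$, we obtain
\begin{align}
L_ih_i&\le r_1h_1+r_2h_2-\tfrac12U_1U_2(A_i+M),\qquad i=1,2,\label{h12}\\
L_2h_3&=2r_2h_3-\frac{d_2}{2r_1}\bigl(\partial_x(u_2-U_2)\bigr)^2+\tfrac12U_1U_2\Bigl(M+\frac{U_2}{r_1}N\Bigr).\label{h3}
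\end{align}
The role of $h_3$ is to cancel the term $M$, which has no definite sign. The remaining term $N$ is controlled at all amplitudes.

\textbf{Lemma 1.} \emph{If $p,q>0$, $0<U_i\le\Gamma$ and $0\le s\le5/2$, then $A_1+sA_2\ge(1+s)U_2N/r_1$.}

\emph{Proof.} We may assume $N>0$, and then the worst case is $U_1=U_2=\Gamma$. Put $P=pq$ and $\epsilon=r_2/\Gamma\le1/2$, so that $U_2/r_1=1/(1-\epsilon)\le2$. We have the identities
\[
q^2(p-1)^2-N=(pq^2-1)^2,\qquad 2q(q-p)=(q^2-1)(1+P)+(q^2+1)(1-P).
\]
Applying $(y+y')^2\ge4yy'$ to the second one, we find
\[
(p-1)^2\ge q^{-2}N,\qquad (p-q)^2\ge(1+q^{-2})N .
\]
If $q<1$, these bounds give $A_1\ge2N$ and $A_2\ge2N$, which is enough.

If $q>1$, then $P<1$ and $N\le q^2-1$. From $q^2-P=q^2(1-P)+P(q^2-1)$ we get
\[
\frac{(p-q)^2}{p}=\frac{(q^2-P)^2}{qP}\ge4q(q^2-1)(1-P)\ge2qN .
\]
It therefore suffices to show that
\[
\bigl(4\epsilon q+1+q^{-2}\bigr)+s\Bigl(2(1-\epsilon)(q^{-1}+q^{-3})+\frac{q-1}{q+1}\Bigr)-\frac{1+s}{1-\epsilon}\ge0 .
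\]
The left side is affine in $s$ and concave in $\epsilon$, so we only check $\epsilon\in\{0,1/2\}$ and $s\in\{0,5/2\}$. For $\epsilon=0$ both brackets exceed $1$. For $\epsilon=1/2$ and $s=0$ the first bracket exceeds $2$. For $\epsilon=1/2$ and $s=5/2$ we use $q+1\le2q$. The left side multiplied by $4q^3$ is then at least
\[
8q^4-19q^3+5q^2+4q+10=\tfrac12(4q^2-5q-3)^2+q^2(q-1)+\tfrac{11}2(q-1)^2>0.\qquad\square
\]

Let $e_i=e^{\lambda z}h_i/\xi_i$ for $i=1,2$, let $e_3=e^{\lambda z}h_3$, and put $E=e_1+e_2+e_3$.

\textbf{Lemma 2.} \emph{Suppose $\int E(1+z^2)^{-1}dz$ is bounded for $t_1\le t\le t_2$. Then, with $\Delta=1+t_2-t_1$ and $C$ depending only on $d_i$ and $r_i$,}
\begin{equation}
\int\frac{E(z,t_2)}{1+z^2}\,dz\le C\Delta^{-1/10}\int\frac{E(z,t_1)}{1+z^2/\Delta}\,dz .
\label{decay}
\end{equation}

\emph{Proof.} For $w=u_2-U_2$ we have $(w'+\lambda w/2)^2\ge0$. So the gradient term in Eq.~\eqref{h3} is at most $d_2(\lambda h_3'+\lambda^2h_3/2)$. With $\Omega=e^{\lambda z}U_1U_2/2$, Eqs.~\eqref{h12} and \eqref{h3} give, in the moving frame,
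\begin{equation}
\begin{aligned}
\partial_te_i&\le(\cL e)_i-\Omega(A_i+M)/\xi_i,\qquad i=1,2,\\
\partial_te_3&\le d_2e_3''+(c-d_2\lambda)e_3'-\kappa e_3+\Omega(M+U_2N/r_1),
\end{aligned}
\label{e}
\end{equation}
where $\kappa=c\lambda-d_2\lambda^2/2-2r_2$. Equation~\eqref{id} and $r_2\le r_1$ imply
\[
\kappa=\frac{c\lambda}2\Bigl(1+\frac1{\xi_2}\Bigr)-2r_2>\frac{r_2(1+\xi_2)^2}{2\xi_2}-2r_2\ge0 .
\]
Equation~\eqref{id} also says $\sum_ir_i(\xi_i-1)^2=\Gamma$. Hence
\begin{equation}
\frac{r_2\xi_2}{r_1\xi_1}\le\frac{r_2+\sqrt{r_2\Gamma}}{r_1}\le1+\sqrt2<\frac52 .
\label{ratio}
\end{equation}

Take $\chi=\sigma^{-1/10}/(1+y)$, where $\sigma=\sigma_0+t_2-t$ and $y=z^2/(4D\sigma)$. Then
\[
-\partial_t\chi-D\chi''=\frac\chi\sigma\Bigl(\frac{y^2-y/2+1/2}{(1+y)^2}-\frac1{10}\Bigr)\ge\frac{\chi}{10\sigma},
\]
and $|\partial_z^k\partial_t^l\chi|\le C\sigma^{-k/2-l}\chi$. Put $\chi_i=[\chi]_i^*$ and $\chi_3=r_1\xi_1\chi_1+r_2\xi_2\chi_2$. By Eqs.~\eqref{corr} and \eqref{ratio}, and because $\kappa>0$, a large fixed $\sigma_0$ ensures that
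\begin{gather*}
\chi/2\le\chi_{1,2}\le2\chi,\qquad s\equiv\frac{r_2\xi_2\chi_2}{r_1\xi_1\chi_1}\le\frac52,\qquad(\partial_t+\cL^*)[\chi]^*\le0,\\
\partial_t\chi_3+d_2\chi_3''-(c-d_2\lambda)\chi_3'-\kappa\chi_3\le0 .
\end{gather*}
Multiply the three inequalities \eqref{e} by $\pi_1\chi_1$, $\pi_2\chi_2$ and $\chi_3$, and add them. The terms with $M$ cancel. The other terms with $\Omega$ have a nonpositive sum by Lemma 1. Now integrate by parts with a cutoff at $|z|\sim R$. The cutoff errors are $O(1/R)$ by the hypothesis on $E$. So $\int(\pi_1\chi_1e_1+\pi_2\chi_2e_2+\chi_3e_3)\,dz$ does not increase, which gives Eq.~\eqref{decay}. $\square$

The same proof works in $\mathbb R^n$ if we also integrate over the transverse coordinates, on which $\chi$ does not depend. In the setting of Theorem 3, $u-U$ solves a linear system whose coefficients are bounded on finite time intervals. On such intervals $\int e^{\lambda z}|u-U|\,dx\le CI$ and $E\le Ce^{\lambda z}|u-U|$. Lemma 2 with $t_1\to0$ proves Theorem 3.

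\sect{Asymptotic analysis near the unstable solution} We turn to Theorem 2. Steep data have $E\sim z$ at infinity, so Lemma 2 does not apply to them directly. We will apply it to the long-time limits of the solution.

We now use the delayed frame $z=x-X(t)$ with $X(t)=ct-\frac3{2\lambda}\ln t$, and again put $v_i=e^{\lambda z}u_i/\xi_i$. Then
\begin{equation}
(\cP v)_i=-u_jv_i,\qquad \cP=\partial_t-\cL+\frac3{2\lambda t}\partial_z-\frac3{2t}.
\label{P}
\end{equation}
We impose the initial data at time $t_0-2$, with $t_0$ large. In Eq.~\eqref{main} this only changes $x_0$.

\emph{Step 1: barriers.} Let $\eta=z/\sqrt t\ge0$. By Eq.~\eqref{corr},
\[
\cP[t^k\varphi(\eta)]=t^{k-1}\Bigl\{\bigl(k-\tfrac32\bigr)\varphi-\tfrac\eta2\varphi'-D\varphi''\Bigr\}+O\Bigl(t^{k-3/2}(1+\eta)\sum_{l=1}^4|\varphi^{(l)}|\Bigr).
\]
Put $\varphi_0=\eta e^{-\eta^2/4D}$, $\varphi_1=\eta e^{-\eta}-K\varphi_0$ and
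\[
F_+=t^{1/2}\varphi_0+t^{1/4}\varphi_1,\qquad F_-=t^{1/2}\varphi_0-t^{1/4}\varphi_1-t^{1/8}e^{-\eta}.
\]
For $t^{1/2}\varphi_0$ the braces vanish. For $t^{1/4}\varphi_1$ they equal
\[
\tfrac K4\varphi_0+e^{-\eta}\bigl(\tfrac12\eta^2-(D+\tfrac74)\eta+2D\bigr).
\]
The polynomial is positive for small and for large $\eta$. So for large $K$ this expression is at least $2\delta_0(1+\eta)^2e^{-\eta}$ with some $\delta_0>0$. All other terms are $O(t^{-7/8}(1+\eta)^2e^{-\eta})$. Thus, for $t\ge t_0$ and $z\ge0$,
\begin{equation}
\pm\cP[F_\pm]\ge\delta_0t^{-3/4}e^{-\eta}.
\label{barrier}
\end{equation}
For large $t_0$ we also have
\[
z\bigl(\tfrac12e^{-\eta^2/4D}+t^{-1/4}e^{-\eta}\bigr)\le F_+\le Cze^{-\eta},\qquad |F_+'|+|F_+''|\le C(z^{-1}+t^{-1/4})F_+ .
\]
Hence $F_+/2\le[F_+]_i\le2F_+$ for $z$ beyond a fixed $z_1>0$.

\emph{Step 2: upper bound.} We claim that, for $t\ge t_0+1$,
\begin{equation}
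u_i\le C(1+|z|)\exp\bigl(-(\lambda+t^{-1/2})z_+\bigr).
\label{upper}
\end{equation}
No uniform bound on $u$ is available in advance, but the reaction is bounded above on average. Let $\rho\ge0$ be a smooth kernel of unit mass, supported in $|x|<1$, $0<t<1$. By Eq.~\eqref{sys}, $f\ge0$ where some $u_i<r_j$, and $f\le r_1r_2$ elsewhere. Kato's inequality gives $f\mathbf 1_{u_i<r_j}\le-L_i(r_j-u_i)_+$ in the sense of distributions. Therefore
\[
\rho*f\le C_0\equiv r_1r_2+\sum_ir_j\|L_i\rho\|_{L^1}.
\]
So $\bar u=\rho*u$ is a subsolution of the \emph{cooperative} system $L_i\bar u_i=\min(r_1\bar u_1+r_2\bar u_2,C_0)$.

Choose $\delta_1>0$ and $z_2>z_1$ so that $\xi_ie^{-\lambda z}[F_+]_i$ is at least $2\delta_1$ at $z_1$ and at most $\delta_1/2$ at $z_2$, for all $t\ge t_0$. The cooperative system has the supersolutions
\[
B\delta_1+\frac{2C_0}c(z_2-z)\quad(z\le z_2),\qquad B\xi_ie^{-\lambda z}[F_+]_i\quad(z\ge z_1).
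\]
This follows from $\dot X\ge c/2$ for the first and from Eq.~\eqref{barrier} for the second. For large $B$ the first is smaller at $z_1$ and the second is smaller at $z_2$. Taking their minimum on $[z_1,z_2]$ glues them into a supersolution on the whole line.

At time $t_0$ we have $\bar u_i\le C\min(1,e^{-\lambda'z})$. This lies below the supersolution if $t_0^{-1/2}\le\lambda'-\lambda$ and $B$ is large. By comparison, $\bar u$ obeys Eq.~\eqref{upper}.

To return to $u$, note that the kernel of the linearized system is a mixture of heat kernels with diffusion coefficients between $d_1$ and $d_2$. At times in $[1,2]$ it is at most $Ce^{-(\lambda+2)|x|}$. Averaging the resulting bound on $u$ with $\rho$ gives
\[
u_i(x,t+1)\le C\int e^{-(\lambda+2)|x-y|}(\bar u_1+\bar u_2)(y,t)\,dy .
\]
This proves Eq.~\eqref{upper}. In particular,
\begin{equation}
0\le u_jv_i\le C(1+z^2)e^{-\lambda|z|}.
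\label{sink}
\end{equation}

\emph{Step 3: lower bound.} Regard Eq.~\eqref{P} as a linear cooperative system for $v$, with given coefficients $u_j$. Consider the domain $z\ge t^{1/9}$, $t\ge t_*$, with $t_*$ large. There Eq.~\eqref{upper} gives $u_j[F_-]_i\le\delta_0t^{-3/4}e^{-\eta}$, so $[F_-]$ is a subsolution. It is negative at $z=t^{1/9}$ because of its last term. At $t=t_*$ it is also negative for large $z$, while $v>0$. Hence $v\ge\delta_2[F_-]$ in the domain, for some $\delta_2>0$. Together with Eq.~\eqref{upper} this yields
\begin{equation}
\liminf_{t\to\infty}t^{-3/2}\langle v(t),[z]^*\rangle>0 .
\label{lower}
\end{equation}

\emph{Step 4: limit solutions have a linear tail.} Let $t_n\to\infty$. By Eq.~\eqref{upper} and interior parabolic estimates, a subsequence of $v(z,t_n+t)$ converges locally uniformly. The limit $v^\infty$ solves Eq.~\eqref{v} for all real $t$. It obeys Eq.~\eqref{sink} and $0\le v_i^\infty\le C(1+|z|)\min(1,e^{\lambda z})$. We claim that, for some constant $\alpha$,
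\begin{equation}
v_i^\infty=\alpha z+O(1)\quad\text{for }z\ge0,\text{ uniformly in }t.
\label{tail}
\end{equation}

Treat the last term of Eq.~\eqref{v} as a given source. Solve the resulting linear system on $z>0$ with the boundary values of $v^\infty$, starting from zero at time $-T$. For small $k>0$, Eq.~\eqref{corr} gives $\cL[e^{-kz}]\ge\frac12Dk^2e^{-kz}$. So $\pm(C_1-C_2[e^{-kz}])$ are barriers if $C_1\gg C_2\gg1$. Letting $T\to\infty$ along a subsequence gives a bounded solution $\tilde v$. The difference $w=v^\infty-\tilde v$ satisfies
\[
\partial_tw=\cL w,\qquad w(0,t)=0,\qquad |w|\le C(1+z).
\]

Let $Q_R=(0,R)\times(-R,R)$ with $R\ge1$. Let $\zeta$ be a cutoff on scale $R$ which equals $1$ on $Q_R$ and vanishes for $z\ge2R$ or $|t|\ge2R$. Testing the equation with $\pi_i\zeta^2w_i$ and with $\zeta^2\partial_tw_i$ gives, respectively,
\[
\iint_{Q_R}\bigl(|w'|^2+(w_1-w_2)^2\bigr)\le\frac CR\iint_{Q_{2R}}|w|^2,\qquad
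\iint_{Q_R}|\partial_tw|^2\le C\iint_{Q_{2R}}\bigl(|w'|^2+(w_1-w_2)^2\bigr).
\]
Time derivatives of $w$ solve the same Dirichlet problem, so each one gains a factor $1/R$. Since $\iint_{Q_R}|w|^2=O(R^4)$, we conclude that $\partial_t^5w=0$. As $w$ is bounded in $t$, it is stationary. By the discussion of Eq.~\eqref{cubic}, stationary solutions are spanned by $[1]$, $[z]$, a decaying exponential, and a mode $\propto e^{\lambda z}$ due to the conservation law. The growth bound excludes the last one. This proves Eq.~\eqref{tail}.

\emph{Step 5: the slope is unique and positive.} Fix $\sigma_1\ge1$. Put $\sigma=t_n+\sigma_1-t$, $\Theta=(t^{-1}+\sigma^{-1})^{3/2}$ and $H=\Theta ze^{-z^2/4D\sigma}$. Then $\partial_tH+DH''+3H/(2t)=0$. Moreover $|H|\le\Theta|z|$, and $|\partial_z^lH|\le C\Theta\sigma^{(1-l)/2}e^{-z^2/8D\sigma}$ for $l\ge1$. Equations~\eqref{corr}, \eqref{P} and \eqref{sink} give, for $t\le t_n$,
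\[
\Bigl|\frac d{dt}\langle v,[H]^*\rangle\Bigr|\le C\Theta\Bigl(1+(t^{-1}+\sigma^{-1})\int|v|e^{-z^2/8D\sigma}dz\Bigr)\le C(t^{-3/2}+\sigma^{-3/2}).
\]
Here we used that the integral is at most $C\min(t,\sigma)$, by Eq.~\eqref{upper}. Integrate from a fixed time $t$ to $t_n$. Let $n\to\infty$, and then $\sigma_1\to\infty$. Dominated convergence and Eq.~\eqref{tail} give
\[
\Bigl|\alpha(\pi_1+\pi_2)\int_0^\infty y^2e^{-y^2/4D}dy-t^{-3/2}\langle v(t),[z]^*\rangle\Bigr|\le Ct^{-1/2}.
\]
Letting $t\to\infty$ shows that $\alpha$ does not depend on the sequence $t_n$. By Eq.~\eqref{lower} it is positive.

\emph{Step 6: the limit is the front.} Define $x_0$ by $e^{\lambda x_0}=\alpha$. The limit solution is nonzero, hence positive. We compare it with $U(z-x_0)$. The functions $V_i=e^{\lambda z}U_i(z-x_0)/\xi_i$ have the same tail \eqref{tail}. Therefore
\[
e_i\le(v_i^\infty-V_i)^2/V_i=O(1/z)\quad\text{as }z\to+\infty,\qquad i=1,2 .
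\]
The term $e_3$ decays exponentially there, and all of $E$ does so as $z\to-\infty$. So $E\le C/(1+|z|)$ for all $t$. The right side of Eq.~\eqref{decay} is then $O(\Delta^{-1/10}\ln\Delta)$, which vanishes as $t_1\to-\infty$. Thus $E\equiv0$.

Every long-time limit is therefore $U(z-x_0)$. In view of Eq.~\eqref{upper}, $u-U(z-x_0)\to0$ uniformly on each half-line $z\ge-R$.

\sect{Asymptotic analysis near the stable solution} It remains to control the region behind the front. Fix $i$. Choose a point $(a_1,a_2)$ on the curve $f=0$, as close to $(\Gamma,\Gamma)$ as we wish, with $a_i>\Gamma>a_j>r_i$. Put $w_i=(u_i-a_i)_+$ and $w_j=(a_j-u_j)_+$.

By Eq.~\eqref{sys}, $f\le0$ if $u_i>a_i$ and $u_j\ge a_j$. Likewise $f\ge0$ if $u_i\le a_i$ and $u_j<a_j$. In the other cases the reaction terms of $w_i$ and $w_j$ are absent, or cancel by the conservation law. Kato's inequality thus gives
\begin{equation}
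L_1w_1+L_2w_2\le f\,(\mathbf 1_{u_i>a_i}-\mathbf 1_{u_j<a_j})\le0 .
\label{wake}
\end{equation}

Take $R$ so large that $U_j(z-x_0)>a_j$ for $z\le1-R$. By Step 6, at late times $w_1=w_2=0$ for $|z+R|\le1$. We may then set $w_{1,2}=0$ for $z>-R$ without affecting Eq.~\eqref{wake}. Testing with $e^{kx}$ gives $\int e^{kx}(w_1+w_2)\,dx\le Ce^{dk^2t}$. With $k=\varepsilon/(2d)$ we obtain
\[
\int_{\varepsilon t}^\infty(w_1+w_2)\,dx\le Ce^{-\varepsilon^2t/(4d)}.
\]
On $x\ge0$, Eq.~\eqref{upper} and interior estimates give $|\partial_xu|\le Ct^2$. Hence $w_{1,2}\to0$ uniformly for $x\ge\varepsilon t$. Using both choices of $i$, we see that $u_1$ and $u_2$ are arbitrarily close to $\Gamma$ on $\varepsilon t\le x\le X(t)-R$, once $R$ and then $t$ are large. The same holds for the front. This completes the proof of Theorem 2.

\sect{Conclusions} Despite the lack of a comparison principle, the system \eqref{sys} selects its front in the same way as a single FKPP equation. Its fronts form one monotone family with $c\ge c_*$, and the minimal velocity \eqref{cstar} has no jumps. Every steep perturbation of the unstable state develops into the slowest front. Particles and holes share its velocity, its logarithmic delay and its constant shift $x_0$. Reference~\cite{BB} also asked whether the front can form spatial structures in two and three dimensions. Theorem 3 shows that localized perturbations of the planar front, however large, die out near the front.

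We have not determined the rate of convergence in Eq.~\eqref{main}, and we do not expect the exponent $1/10$ in Theorem 3 to be optimal. The region $x=o(t)$, where the initial imbalance $u_1-u_2$ relaxes, and expanding fronts in higher dimensions are also left for future work.

\end{document}
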